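# Exact supertransmission channels for an intrinsic localized mode in a 1D lattice with onsite and intersite nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that mixing onsite and intersite nonlinearity can greatly weaken the resonance between a moving intrinsic localized mode (ILM) and the plane waves. We prove, for the undriven lattice and small amplitudes, that this resonance can be removed exactly. For an ILM of inverse width $\epsilon$, the resonant force is proportional to $[\Theta(g)+o(1)]e^{-\pi\Delta/2\epsilon}$. Here $\Delta$ is the wavenumber distance to the resonance and $\Theta$ is an entire function of the mixing ratio $g$. For hard nonlinearity we determine the signs of $\Theta(0)$ and $\Theta(1)$. They are opposite precisely when the zone center separates the carrier from the resonance, and then some $0<g<1$ cancels the resonance. At any linear coupling strength there is a carrier for which the tuned ILM is an exact, exponentially localized solution. With longer nonlinear bonds the cancellation extends to all hard carriers but one, and to weakly coupled soft lattices.

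> A vibration that travels through a lattice usually leaves a wake of plane waves. Two nonlinear forces can be balanced so that their wakes interfere, but a simulation cannot tell an absent wake from a very small one. We show why the balance occurs, give a test for it that uses only the dispersion curve, and identify speeds at which no wake remains.

## I. Introduction

An intrinsic localized mode [1] that moves through a lattice resonates with the plane waves. For Klein-Gordon chains, Iooss and Kirchgässner [2] and James and Sire [3] constructed small traveling modes that carry exponentially small, nondecaying tails. Removing the tail is expected to take one parameter per resonance, but the coefficient that has to vanish is very difficult to evaluate [4].

Radiationless motion has been obtained by designing the potential around a given profile [5] and with specially constructed long range forces [6]. In saturable discrete Schrödinger equations it occurs at numerically located zeros of the tail amplitude [7,8]. For the fifth order KdV equation, Tovbis and Pelinovsky [9] proved that simple zeros of a Stokes constant generate localized waves, and Barrio *et al.* [10] derived the distribution of these zeros.

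Sato *et al.* [11] considered a Newtonian chain with onsite and nearest neighbor cubic forces. By simulation they found mixing ratios at which the Fourier transform of the nonlinear force has a hole at the resonance, and they called the result a supertransmission channel. To our knowledge it has not been proved that such a ratio exists, or that the radiation can vanish altogether. We prove both, and we obtain the asymptotic strength of the resonance for every ratio. No rotating wave approximation is made, and the hard case needs no assumption of weak coupling.

Several tools are borrowed. Reducing an exponentially small tail to a Volterra equation in wavenumber is the formal method of Akylas and Yang [12] (see also [8]). Splitting off a scalar solvability condition follows Beale [13]. Positivity has been used before to show that a Stokes constant is nonzero [14], and a coupling that vanishes at the resonant wavenumber underlies antiresonance in mass-in-mass chains [15]. The new elements are a rigorous version of the reduction for this lattice and a sign rule that forces a zero.

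Section II describes the $(k,\omega)$ map. Section III gives the resonance law and applies it to the onsite, intersite and mixed lattices. Section IV summarizes, and the Appendix proves the resonance law.

## II. Fourier-transform map of a traveling ILM

### A. Tangent lines and crossings

The dispersion curve is

$$\Omega^2(k)=\omega_O^2+4\omega_I^2\sin^2(k/2),\qquad \omega_O,\omega_I>0. \tag{1}$$

Its only inflection point in $(0,\pi)$ satisfies $\cos^2k_*-(2+\omega_O^2/\omega_I^2)\cos k_*+1=0$, so $k_*<\pi/2$. Fix a carrier $k_0\in(0,\pi)$ with $k_0\ne k_*$, and put

$$\omega_0=\Omega(k_0),\qquad v_0=\Omega'(k_0),\qquad d=-\omega_0\Omega''(k_0).$$

We call the carrier *hard* if $d>0$, that is, if $k_0>k_*$.

An ILM of inverse width $\epsilon$ is assigned a wavenumber $k_c=k_0+O(\epsilon^2)$ and a real frequency and velocity given by

$$\omega_c+i\epsilon v=\Omega(k_c+i\epsilon). \tag{2}$$

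Its odd harmonics $j$ occupy the lines $(k,\omega)=(jk_c+\kappa,\ j\omega_c+v\kappa)$. The detuning along each line is

$$D_j(\kappa)=(j\omega_c+v\kappa)^2-\Omega^2(jk_c+\kappa)=D_{-j}(-\kappa). \tag{3}$$

We write $D_j^0$ for its value at $\epsilon=0$. Tangency gives $D_1^0=d\kappa^2+O(\kappa^3)$. Our basic assumption is that the nearest crossing lies on the fundamental line.

**(R)** $D_1^0$ has a simple real zero $\kappa_r$. Apart from this zero and the tangency, $D_1^0,D_3^0,\dots$ have no real zeros with $|\kappa|<\Delta_2$, for some $\Delta_2>\Delta=|\kappa_r|$.

The resonant wavenumber is $k_r=k_0+\kappa_r$, not reduced to the first zone. For small $\epsilon$ the zero moves to $\kappa_r^\epsilon=\kappa_r+O(\epsilon^2)$.

### B. Hard carriers

Every hard carrier satisfies (R). To see this, let $G(k)=\Omega(k)-v_0k$. It has a minimum at some $k_s\in(0,k_*)$ and a maximum at $k_0$. These are its only critical points modulo $2\pi$, and $G(k+2\pi)=G(k)-2\pi v_0$.

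The tangent therefore crosses the curve transversally at a unique $k_r\in(k_0-2\pi,k_s)$. To the right of $k_r$ it lies above the curve, except at $k_0$. For $j\ge3$ and $\kappa\ge-\Delta$, the triangle inequality applied to (1) gives

$$\Omega(jk_0+\kappa)\le\Omega(k_0+\kappa)+2(j-1)\omega_I\sin(k_0/2)<j\omega_0+v_0\kappa .$$

This proves (R), and shows that $D_j^0>0$ for all $j$ when $0<|\kappa|<\Delta$.

Moreover, $k_r<0$ exactly when $G(k_0)>G(0)=\omega_O$. The function $\Omega-k\Omega'$ has derivative $-k\Omega''$. It falls from $\omega_O$ on $(0,k_*)$ and then rises to $\Omega(\pi)>\omega_O$. Hence there is a unique $k_\dagger\in(k_*,\pi)$ with

$$\Omega(k_\dagger)-k_\dagger\Omega'(k_\dagger)=\omega_O,$$

and $k_r$ has the sign of $k_\dagger-k_0$.

### C. Commensurate carriers

In general each harmonic has its own crossings. Under the following condition they all describe one and the same wave.

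**(C)** The tangent meets the curve $\omega=\Omega(k)$ only at $k_0$ and $k_r$, and $q_0:=\omega_0/v_0=k_0+m\pi$ for an integer $m$.

The last equality is equivalent to

$$\omega_O^2/\omega_I^2=(k_0+m\pi)\sin k_0-4\sin^2(k_0/2). \tag{4}$$

Since $Q=\Omega/\Omega'-k$ has $Q'(k_0)=d/v_0^2\neq0$, we can choose $k_c=k_0+O(\epsilon^2)$ so that $q_c:=\omega_c/v=k_c+m\pi$. We always make this choice under (C).

The component $(j,\kappa)$ is then the wave $(-1)^{mn}e^{iq(n-vt)}$ with $q=jq_c+\kappa$. Its detuning is the even function $\mathcal D(q)=v^2q^2-\Omega^2(q-m\pi)$. At $\epsilon=0$ the real zeros of $\mathcal D$ are $\pm q_0$ and $\pm(q_0+\kappa_r)$. Thus (R) forces $\Delta<q_0$, and we may take $\Delta_2=2q_0-\Delta$.

## III. The lattice with mixed nonlinearity

### A. Equations of motion and resonance strength

We study the infinite chain

$$\begin{aligned}&\ddot x_n+\omega_O^2x_n+\omega_I^2(2x_n-x_{n+1}-x_{n-1})+\Lambda(1-g)x_n^3\\&\qquad+\Lambda g\eta\left[(x_n-x_{n+l})^3+(x_n-x_{n-l})^3\right]=0,\end{aligned} \tag{5}$$

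where $\eta=[2\sin(lk_0/2)]^{-4}$ is assumed finite and $\Lambda d>0$. For $l=1$ this is the model of [11] without driver or damping, with the same balancing factor $\eta$.

The cubic forces combine three components $(j_i,\kappa_i)$ into $(j,\kappa)=(\sum j_i,\sum\kappa_i)$ with coefficient $\Lambda T$, where

$$T=1-g-g\,\sigma_j(\kappa)\prod_{i=1}^3\sigma_{j_i}(\kappa_i),\qquad \sigma_j(\kappa)=\frac{\sin[l(jk_c+\kappa)/2]}{\sin(lk_0/2)}. \tag{6}$$

Set $k_c=k_0$ in (6) and consider, for $|\kappa|<\Delta$, the Volterra system

$$D_j^0\phi_j=\frac{2d}{3}\Phi_j,\qquad \Phi_j(\kappa)=\sum_{j_1+j_2+j_3=j}\iint T\prod_{i=1}^3\phi_{j_i}(\kappa_i)\,d\kappa_1d\kappa_2. \tag{7}$$

The integral covers the triangle on which $\kappa_1,\kappa_2,\kappa_3$ all have the sign of $\kappa$. We require $\phi_{-j}(-\kappa)=\phi_j(\kappa)$, $\phi_1=1+c\kappa+O(\kappa^2)$, and $\phi_j=O(\kappa^2/j^2)$ for $j\ge3$, on compact subintervals. The slope $c$ is fixed by the equation and is given in (A6). Define

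$$\Theta(g)=\Phi_1(\kappa_r).$$

**Theorem 1 (resonance law).** *Assume (R). System (7) has a unique solution, and $\Theta$ is finite and entire. Let $A=\sqrt{d/6\Lambda}$, $\xi=n-vt$ and $L<\Delta_2$. For $g$ in a bounded interval and all small $\epsilon$, there is a localized waveform*

$$x_n(t)=4A\epsilon\,\mathrm{sech}(\epsilon\xi)\cos(k_cn-\omega_ct)+O(\epsilon^2) \tag{8}$$

*for which the left side of (5) equals*

$$b\,\epsilon\hat\chi(\epsilon\xi)\cos\left[(k_c+\kappa_r^\epsilon)n-(\omega_c+v\kappa_r^\epsilon)t\right]+\mathcal R_n(t). \tag{9}$$

*Here $\hat\chi$ is a fixed localized envelope, $\mathcal R=O(e^{-\pi L/2\epsilon})$, and $b$ is continuous in $g$, with*

$$b=\tfrac83\,dA\,[\Theta(g)+o(1)]\,e^{-\pi\Delta/2\epsilon} \tag{10}$$

*uniformly in $g$. If (C) also holds, then $\mathcal R=0$ and $x_n=(-1)^{mn}u(\xi)$ with $u$ even. In that case:*

- *if $b=0$, the waveform is an exact, exponentially localized solution;*
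- *if $b\ne0$, no localized solution of this form lies near it, in the sense of Appendix 5.*

The number $b$ is proportional to the Fourier component of the nonlinear force at the crossing, the quantity monitored in [11]. It is the external force needed to stop the emission.

### B. Results

#### 1. Klein-Gordon lattice

Take a hard carrier and $g=0$. Then $T=1$ and $d/D_j^0>0$. The negative part of a product of three numbers is at most the sum of three terms, each being the negative part of one factor times the moduli of the other two. The negative parts of the $\phi_j$ therefore satisfy Lemma 3 of the Appendix, and they vanish. So all $\phi_j\ge0$.

The function $\Phi_1$ is continuous for $|\kappa|<\Delta$ and positive for small $\kappa\neq0$. Suppose it has a first zero $\kappa'$ on the way from $0$ to $\kappa_r$, the endpoint included. Then $\phi_1>0$ between $0$ and $\kappa'$. In the integral for $\Phi_1(\kappa')$, the term $(j_1,j_2,j_3)=(1,-1,1)$ is positive for small $\kappa_1,\kappa_2$, and no term is negative. This is a contradiction. Hence $\Theta(0)>0$.

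#### 2. Intersite nonlinear lattice

For $g=1$ the coefficient $T$ has no fixed sign. Introduce the real functions $R_j=i^{j-1}\sigma_j\phi_j$, which represent the bond strain and have $R_{\pm1}(0)=1$. Let $\Psi_j$ be the sum in (7) with $T\phi\phi\phi$ replaced by $RRR$. Substitution gives

$$\Phi_j=i^{1-j}\sigma_j\Psi_j,\qquad D_j^0R_j=\frac{2d}{3}\,\sigma_j^2\,\Psi_j .$$

The coefficients are again nonnegative, and each $\sigma_j$ has only isolated zeros. The preceding argument therefore gives $\Psi_1(\kappa_r)>0$. Since $\Theta(1)=\sigma_1(\kappa_r)\Psi_1(\kappa_r)$, every hard carrier obeys the sign rule

$$\Theta(0)>0,\qquad \operatorname{sgn}\Theta(1)=\operatorname{sgn}\left[\sin(lk_0/2)\sin(lk_r/2)\right]. \tag{11}$$

For $l=1$, the factor $\sigma_1$ puts a hole in the intersite force spectrum at the zone center. The force changes sign there, whereas the onsite force does not.

#### 3. Supertransmission cases

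**Theorem 2.** *Let the carrier be hard, and suppose that*

$$\sin(lk_0/2)\sin(lk_r/2)<0. \tag{12}$$

*Then for every sufficiently small $\epsilon$ there is a ratio $g(\epsilon)\in(0,1)$ with $b=0$. As $\epsilon\to0$, the tuned ratios accumulate only at the finitely many zeros of $\Theta$ in $(0,1)$. For $l=1$, condition (12) means $k_0>k_\dagger$. Every hard carrier $k_0\ne k_\dagger$ satisfies (12) for some $l$.*

*Proof.* By (10) and (11), $b$ has opposite signs at $g=0$ and $g=1$, so it vanishes in between. Accumulation follows from (10), since $\Theta$ is entire and not identically zero. The case $l=1$ follows from Sec. II B, because $-2\pi<k_r<\pi$.

For the last statement, put

$$s_l=2\sin\frac{lk_0}{2}\sin\frac{lk_r}{2}=\cos\frac{l(k_0-k_r)}2-\cos\frac{l(k_0+k_r)}2 .$$

Since $\Omega(k_r)\neq\Omega(k_0)$, neither $k_0-k_r$ nor $k_0+k_r$ is a multiple of $2\pi$. The partial sums of $s_l$ are therefore bounded. If every $s_l$ were nonnegative, $s_l$ would tend to zero. But by Dirichlet's approximation theorem it returns arbitrarily close to $s_1\ne0$ infinitely often. ∎

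Tuning thus lowers the force needed to sustain the ILM from order $e^{-\pi\Delta/2\epsilon}$ to $O(e^{-\pi L/2\epsilon})$, for any $L<\Delta_2$.

For the lattice of [11], $\omega_O=1.45$ and $\omega_I=0.99$ in units of the bandwidth, which gives $k_\dagger\approx2.09$. The three tuned hard carriers reported there, $2.14$, $2.26$ and $2.76$, all exceed this value.

#### 4. Supertransmission without any radiation

**Theorem 3.** *Let $l=1$ and $\Lambda>0$, and let $\omega_O,\omega_I>0$ be arbitrary. There is at least one hard carrier that satisfies (4) together with*

$$(m-\tfrac32)\pi v_0\le\omega_O<m\pi v_0. \tag{13}$$

*For each such carrier and every sufficiently small $\epsilon$, there is a ratio $g\in(0,1)$ for which (5) has an exact, exponentially localized traveling ILM of the form (8).*

*Proof.* Equation (4) says that $G(k_0)=m\pi v_0$. The right inequality in (13) therefore means $k_r<0$. Because $k_s<\pi/2$, the left inequality gives

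$$G(k_s-2\pi)>\omega_O+\tfrac32\pi v_0\ge G(k_0).$$

So the tangent has no further crossing, and (C) holds. Theorems 1 and 2 give the solution.

To find a carrier, note that $Q$ increases to infinity on $(k_*,\pi)$ and that $Q(k_\dagger)=\omega_O/\Omega'(k_\dagger)$. Let $m$ be the least integer with $m\pi>Q(k_\dagger)$, and solve $Q(k_0)=m\pi$. Then $k_0>k_\dagger$, which gives the right inequality. Also $v_0<\Omega'(k_\dagger)$, so $(m-1)\pi v_0<\omega_O$, which gives the left one. ∎

**Table I.** Three exact channels for $\omega_O=1.45$ and $\omega_I=0.99$, evaluated from (4).

| $m$ | $k_0$ | $v_0$ | $(m-\frac32)\pi v_0$ | $m\pi v_0$ |
|---|---|---|---|---|
| 2 | 2.43 | 0.270 | 0.42 | 1.70 |
| 3 | 2.63 | 0.199 | 0.94 | 1.88 |
| 4 | 2.74 | 0.158 | 1.24 | 1.99 |

#### 5. Soft nonlinearity

For $\Lambda<0$, the ratio $d/D_j^0$ can be negative for the higher harmonics. The sign argument survives at weak coupling. Fix $k_0\in(0,\pi/2)$, set $\omega_I=1$, and let $\omega_O\to\infty$. Then $d\to-\cos k_0$ and

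$$D_1^0\to D^\infty=2[\kappa\sin k_0+\cos(k_0+\kappa)-\cos k_0].$$

For $j\ge3$, $D_j^0$ grows like $j^2\omega_O^2$ on bounded intervals. The function $D^\infty$ is negative, apart from the tangency, up to a simple zero with $\pi-k_0<k_r<2\pi$. So (R) holds for large $\omega_O$.

In the limit only the harmonics $\pm1$ remain, and $d/D^\infty>0$ for $0<|\kappa|<\Delta$. Hence (11) holds for the limiting system. As in Theorem 2, some $l$ satisfies (12). Since $\Theta$ converges to its limiting value (Appendix 4), **the resonance is cancelled at some $0<g<1$** for all large $\omega_O$ and sufficiently small $\epsilon$.

As an example, take $k_0=\pi/6$.

- At $k=\pi$ we have $D^\infty/2=5\pi/12-1-\sqrt3/2<0$. So $k_r>\pi$, and $l=2$ satisfies (12).
- At the next minimum of $D^\infty$, $k=3\pi-k_0$, we have $D^\infty/2=4\pi/3-\sqrt3>0$. So there is no further crossing.

The soft lattices given by (4) with large $m$ therefore also have exact channels.

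## IV. Summary and Conclusions

*Recipe for a hard lattice.*

1. Draw the tangent to the dispersion curve at the carrier.
2. If it passes above the band bottom at $k=0$, nearest neighbor forces suffice. Otherwise choose $l$ from (12).
3. Find a sign change of $\Theta$ in $(0,1)$ from (7). By (10), this is a limiting value of the tuned ratio.
4. To eliminate all radiation with $l=1$, choose the carrier from (4) and (13).

Supertransmission arises because the onsite and intersite force spectra have opposite signs beyond the zone center. This turns the numerical reduction found in [11] into an exact cancellation.

The proofs require small $\epsilon$ and give no explicit threshold, so they do not reach the modes two or three sites wide simulated in [11]. We have not treated stability, driving and damping, or uniqueness of the tuned ratio. The soft nearest neighbor channel reported in [11] obeys Theorem 1 at small amplitude, but we have not proved that $\Theta$ has a zero in that case.

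## Appendix: Proof of Theorem 1

### 1. Notation

Put $p=\kappa/\epsilon$, $r^2=\kappa^2+\epsilon^2$, $p_r=\kappa_r^\epsilon/\epsilon$ and $P=|p_r|$. A *spectrum* is a family of $C^1$ functions $f_j(p)$, $j$ odd, with $f_{-j}(-p)=f_j(p)$. It represents the motion

$$\mathcal X[f]=\epsilon A\sum_j\int f_j(p)\,e^{i(jk_c+\epsilon p)n-i(j\omega_c+\epsilon vp)t}\,dp .$$

Let $F(f,h,z)$ be the triple convolution in $(j,p)$ with coefficient $T$, and write $F(f)=F(f,f,f)$. For $x=\mathcal X[f]$, the left side of (5) is

$$\mathcal X\left[-Df+\tfrac16d\epsilon^2F(f)\right]. \tag{A1}$$

For a weight $w$, let $\|f\|_w=\sup_{j,p}j^2(|f_j|+|f_j'|)/w$. We have $\sum_{j_1+j_2+j_3=j}(j_1j_2j_3)^{-2}\le Cj^{-2}$, and two derivatives can be placed on different factors of a convolution. So $F_j$ and its first *two* derivatives are bounded by $Cj^{-2}$ times the product of the three norms times the convolution of the three weights.

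Constants $C$ are independent of small $\epsilon$, of $g$ in a bounded complex set, and of the parameter $\lambda$ below until it is fixed.

Let $\mu_j=dr^2/D_j$. By (2), $D_1(\pm i\epsilon)=0$. On compact subsets of $|\kappa|<\Delta_2$, the function $\mu_1$ is therefore uniformly smooth except for a simple pole at $\kappa_r^\epsilon$. In addition,

$$\mu_1=1+\mu'\kappa+O(r^2)\ \text{ near }0,\qquad \mu_j=O(r^2/j^2)\ \text{ for }|j|\ge3. \tag{A2}$$

Here $\mu'$ is the slope at $\epsilon=0$, and the error bounds also hold for the $p$-derivatives.

The function $S(p)=\mathrm{sech}(\pi p/2)$ satisfies $\int Se^{ipX}dp=2\,\mathrm{sech}X$. Consequently

$$S^{*3}=2(1+p^2)S,\qquad S^{*5}=\tfrac13(9+p^2)S^{*3}. \tag{A3}$$

Set $f^0_{\pm1}=S$ and $M^0_{\pm1}=1/[6(1+p^2)]$, with all other harmonics zero. Let $F^0$ be $F$ with $T$ frozen at $\kappa_i=0$, $k_c=k_0$. Then $f^0=M^0F^0(f^0)$. The linearization $\mathcal Kh=3M^0F^0(f^0,f^0,h)$ has only the harmonics $\pm1$:

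$$(\mathcal Kh)_1=K(2h_1+h_{-1}+t_3h_3),\qquad Kh=\frac{S*S*h}{2(1+p^2)},$$

where $t_3$ is a constant, linear in $g$.

### 2. Two estimates

For $\lambda\ge1$ and $\lambda\epsilon\le1/4$, define

$$H=\frac{e^{\lambda\epsilon|p|}}{(1+\lambda\epsilon|p|/2)^2},\qquad Z=\frac{1+P}{1+(P-|p|)_+},\qquad w_a=r^aHZS .$$

Write $\|\cdot\|_a$ for the norm with weight $w_a$. The product $HZ$ is at least 1 and is nondecreasing in $|p|$, with logarithmic derivative at most $5/4$.

**Lemma 1.** *For $0\le a_i\le3$ and $\theta=(|p|-P)_+$,*

$$w_{a_1}*w_{a_2}*w_{a_3}\le C\,\frac{(1+p^2)(1+\theta)^3}{Z\,(1+\lambda r)}\,w_{a_1+a_2+a_3}. \tag{A4}$$

*Proof.* Let $y=\sum|p_i|-|p|\ge0$. It suffices to treat the region where $|p_3|$ is largest, so that $|p_3|\ge|p|/3$. There

$$\prod S(p_i)\le8S(p)e^{-\pi y/2},\qquad r_i\le r(1+y),$$

$$\prod H(p_i)\le9H(p)e^{y/4}\prod_{i=1,2}(1+\lambda\epsilon|p_i|/2)^{-2}.$$

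Put $\tau_i=1+\sum_{n\ne i}|p_n|$. The identity $(P-|p|)_++\tau_i=1+P-|p_i|+\theta+y$ gives

$$Z(p_i)\le(1+\theta)(1+y)(1+|p|/\tau_i). \tag{A5}$$

For $i=1,2$ the last factor is at most 4. It remains to bound

$$J=\iint(1+|p|/\tau_3)\,e^{-y}\prod_{i=1,2}(1+\lambda\epsilon|p_i|/2)^{-2}\,dp_1dp_2 .$$

Dropping the product and using $y\ge\tau_3-1-|p|$ gives $J\le C(1+p^2)$. Dropping $e^{-y}$ instead gives $J\le C[(\lambda\epsilon)^{-2}+|p|/\lambda\epsilon]$. Together these yield $J\le C(1+p^2)/(1+\lambda r)$. ∎

**Lemma 2.** *Let $0\le\psi\le1$ be an even cutoff with bounded derivative, equal to 1 for $|p|\le\Delta/2\epsilon$. Let $w=w_2$, or let $w=e^{-\nu|p|}(1+|p|)^{-2}$ with fixed $0\le\nu<\pi/2$. Then $I-\psi\mathcal K$ has a uniformly bounded inverse in $\|\cdot\|_w$.*

*Proof.* The operator is triangular in $j$. Splitting $h_1$ into even and odd parts reduces the problem to $h=z+\gamma\psi Kh$, with $\gamma=3$ for even $h$ and $\gamma=1$ for odd $h$.

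The operator $K$ is compact on bounded continuous functions. A solution of $h=\gamma Kh$ transforms into a square integrable solution of $Y-Y''=2\gamma\,\mathrm{sech}^2X\;Y$. Such solutions are multiples of $\mathrm{sech}'X$ for $\gamma=3$ and of $\mathrm{sech}X$ for $\gamma=1$. Both have the wrong parity. Since $(1-\psi)K=O(\epsilon^2)$, the equation is uniquely solvable, with $\sup|h|\le C\sup|z|$.

Next we show that $Kw\le Cw$ everywhere and that $3Kw\le\frac34w$ outside a fixed interval. For the second weight, $Kw\le Cw/(1+p^2)$. For $w_2$, split the convolution at $|p'|=|p|$. In the inner part use the monotonicity of $HZ$ and (A3). In the outer part use $w_2(p')\le Cw_2(p)$, which holds because $5/4<\pi/2$. The result is

$$Kw_2\le\frac{p^2+C}{6(1+p^2)}\,w_2 .$$

The same two bounds hold for $w+\delta$ with any constant $\delta>0$. On the fixed interval, $w$ is comparable to its supremum. Hence $e=\sup|h|/(w+\delta)$, which is finite, satisfies $e\le C\|z\|_w+\frac34e$. Now let $\delta\to0$. Finally, $|(\psi Kh)'|\le CK|h|$ controls the derivative. ∎

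### 3. The spectrum up to the crossing

Let $\psi$ be a smooth even cutoff, equal to 1 for $|p|\le P-2$ and to 0 for $|p|\ge P-1$. Put $M_j=\psi\mu_j/[6(1+p^2)]$. Together with their derivatives, $M$ and $M-\psi M^0$ are bounded by $CZ/(1+p^2)$ and $CrZ/(1+p^2)$ respectively. We solve $f=MF(f)$ among spectra supported in $|p|\le P$.

Start from $f^1_{\pm1}=\psi(1\pm c\kappa)S$, with all other harmonics zero and

$$c=\tfrac32\mu'+gl\cot(lk_0/2). \tag{A6}$$

Sum over the three orderings of $(1,1,-1)$ and use (6). The integrand of $F_1(f^1)$ becomes $\prod S(p_i)$ times

$$3+[c+2gl\cot(lk_0/2)]\kappa+O\left(\textstyle\sum r_i^2\right).$$

The derivative of the error obeys the same bound. By (A2) and (A3), the choice (A6) cancels the term of first order in $\kappa$ in $M_1F_1(f^1)-f^1_1$. Lemma 1 bounds the remainder, and with (A2) it bounds the third harmonic. Thus $\|MF(f^1)-f^1\|_2\le C$.

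Write $f=f^1+h$. The equation becomes

$$h=(I-\psi\mathcal K)^{-1}\mathcal G(h),\qquad \mathcal G(h)=MF(f)-f^1-\psi\mathcal Kh .$$

The derivative of $\mathcal G$ in the direction $z$ is three times

$$(M-\psi M^0)F(f,f,z)+\psi M^0F(f-f^0,f+f^0,z)+\psi M^0(F-F^0)(f^0,f^0,z).$$

If $\|h\|_2\le B$, then $\|f-f^0\|_1+\|f\|_0\le C(1+B)$. So each of the three terms carries one extra power of $r$ or $r_i$. Because $r/(1+\lambda r)\le1/\lambda$, Lemma 1 bounds their sum in $\|\cdot\|_2$ by $C(1+B)^2\|z\|_2/\lambda$.

Choose $B$ large, and then fix $\lambda$ large. By Lemma 2 the map is a contraction of the ball. We obtain a solution $f^*$, holomorphic in $g$, with

$$f^*=MF(f^*),\qquad\|f^*-f^1\|_2\le B. \tag{A7}$$

### 4. The limit $\epsilon\to0$

**Lemma 3.** *Let $0\le\delta_j\le C\kappa^2/j^2$ be measurable on a compact interval about $0$. Put $\bar\delta=\max(\delta_1,\delta_{-1})$ and $\delta_*=\sum_{|j|\ge3}\delta_j$. Suppose that*

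$$\bar\delta(\kappa)\le\frac1{\kappa^2}\int_0^\kappa(\kappa-s)\left[(6+C|\kappa|)\bar\delta+C\delta_*\right]ds,\qquad \delta_*(\kappa)\le C\int_0^\kappa(\kappa-s)(\bar\delta+\delta_*)\,ds .$$

*Then all $\delta_j$ vanish.*

*Proof.* Let $e_1$ and $e_*$ be the suprema of $\bar\delta/\kappa^2$ and $\delta_*/\kappa^2$ over $|\kappa|\le\kappa_0$. Since $\int_0^\kappa(\kappa-s)s^2ds=\kappa^4/12$,

$$e_1\le(\tfrac12+C\kappa_0)e_1+Ce_*,\qquad e_*\le C\kappa_0^2(e_1+e_*).$$

Both vanish for small $\kappa_0$. Gronwall's inequality covers the rest of the interval. ∎

The two inequalities of Lemma 3 hold whenever $\delta_j$ is bounded by $|2d/3D_j^0|$ times the sum in (7), with one factor replaced by $\delta$ in the three possible ways and all other factors replaced by their moduli. The coefficient $6$ is $\frac23\cdot3\cdot3$, from three positions and three orderings of $(1,1,-1)$. Applied to the difference of two solutions, the lemma proves uniqueness for (7).

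With $p=P\kappa/\Delta$, define

$$\phi_j^\epsilon(\kappa)=\frac{f_j^*(p)}{S(p)},\qquad \Phi_j^\epsilon(\kappa)=\frac{\Delta^2}{P^2}\,\frac{F_j(f^*)(p)}{4S(p)} .$$

The integral for $\Phi_j^\epsilon$ contains the kernel $\prod S(p_i)/4S(p)$. This kernel converges almost everywhere to the indicator function of the triangle in (7).

Let $0<|\kappa|\le\Delta$. By (A5) and (A7), in the region where $|\kappa_3|$ is largest the integrand is dominated by

$$C(j_1j_2j_3)^{-2}\left[1+\frac{|\kappa|}{|\kappa_1|+|\kappa_2|}\right]$$

on a bounded square. This is integrable and summable. The other two regions are symmetric.

Take sequences $\epsilon_n\to0$ and $g_n\to g$, and let $\delta_j=\limsup_{n,n'}|\phi_j^{\epsilon_n}-\phi_j^{\epsilon_{n'}}|$. By (A7), $\delta_j\le C\kappa^2/j^2$ on compact subintervals of $(-\Delta,\Delta)$. Fatou's lemma gives the inequalities of Lemma 3, so the sequence converges pointwise.

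By dominated convergence the limit solves (7), and $\Phi_1^{\epsilon_n}(\kappa_r)\to\Theta(g)$. Therefore, locally uniformly in complex $g$,

$$F_1(f^*)(p_r)=4\epsilon^{-2}S(P)\,[\Theta(g)+o(1)]. \tag{A8}$$

In particular, $\Theta$ is entire.

The constants above depend on the lattice only through $\Delta$ and the bounds on $\mu_j$. These are uniform in the limit $\omega_O\to\infty$ of Sec. III B 5. Let $\omega_O\to\infty$ along the sequence, with $\epsilon_n$ so small that the error in (A8) is below $1/n$. The same argument then proves the convergence of $\Theta$ used there.

### 5. Removal of the pole

Fix $L\in(\Delta,\Delta_2)$. Let $0\le\zeta(\kappa)\le1$ be smooth and even, equal to 1 for $|\kappa|\le L$, and supported in $|\kappa|<\Delta_2$. Use the weight $w=e^{-\nu|p|}(1+|p|)^{-2}$, for which $w*w\le Cw$.

In the general case put $\Pi W=\zeta W$. Under (C), take $\nu=0$ and $L<q_0$, choose $\zeta$ with $\sum_n\zeta(\kappa+2nq_c)=1$, and put

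$$(\Pi W)_j(p)=\zeta(\epsilon p)\sum_nW_{j-2n}(p+2nq_c/\epsilon).$$

In the commensurate case Sec. II C gives $\mathcal X[\Pi W]=\mathcal X[W]$.

Let $\chi$ be smooth, even and supported in $[-1,1]$, with $\chi(0)=1$. Put $\hat\chi(X)=\int\chi e^{ipX}dp$ and $\chi_{\pm1}=\chi(p\mp p_r)$, with all other $\chi_j$ zero. Define

$$(\mathcal MW)_j=\frac{d\epsilon^2}{6D_j}\left[(\Pi W)_j-\beta\chi_j\right],\qquad \beta=(\Pi W)_1(p_r).$$

Suppose that $W$ is supported in $|\kappa|\le3\Delta_2$, and that $W_j$ and its first two derivatives are bounded by $w/j^2$. Then

$$\|(\mathcal M-M^0)W\|_w\le C\epsilon. \tag{A9}$$

Indeed, away from the poles, $d\epsilon^2/6D_j-M_j^0$ and its derivative are $O(\epsilon)$. Within distance 1 of a pole, the multiplier is $O(\epsilon)/(p\mp p_r)$, and the bracket is a $C^2$ function that vanishes at the pole. The terms with $n\neq0$ come from $|\kappa|\ge L$, so they are bounded by $C\epsilon^2/j^2$ and also by $Cw/j^2$.

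Work with spectra supported in the support of $\zeta$. On $|p|\le P$ we have $Z\le1+|p|$ and $H\le C$, so (A7) gives $\|f^*-f^0\|_w\le C\epsilon$. By (A9), on the ball $\|f-f^*\|_w\le\rho$ the derivative of $\mathcal MF(f)$ differs from $\zeta\mathcal K$ by $O(\rho+\epsilon)$. By Lemma 2, for a fixed small $\rho$ the map

$$f\mapsto f-(I-\zeta\mathcal K)^{-1}[f-\mathcal MF(f)]$$

has Lipschitz constant at most $1/2$ on this ball.

Put $W^*=F(f^*)$. Since $f^*=\mathcal M(\psi W^*)$, the defect of $f^*$ is $\mathcal M[(1-\psi)W^*]$. By Lemma 1, $W_j^*$ and its first two derivatives are at most $Cj^{-2}\epsilon^{-2}(1+\theta)^3S$.

For $|p|\ge P-2$ this is at most $Cj^{-2}\epsilon^{-2}Ew$, where $E=S(P)/w(P)$ is exponentially small. Also $M^0=O(\epsilon^2)$ there. So (A9) bounds the defect by $C\epsilon^{-1}E$. The ball therefore contains a unique solution of $f=\mathcal MF(f)$. It is continuous in $g$, real for real $g$, and satisfies

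$$\|f-f^*\|_w+\|F(f)-W^*\|_w\le C\epsilon^{-1}E .$$

This proves (8). At $p_r$ the last bound gives an error $O(\epsilon^{-1}S(P))$, which is smaller than the scale of (A8) by a factor $\epsilon$. The terms of $\Pi W^*$ with $n\ne0$ are exponentially smaller still. Hence

$$\beta=4\epsilon^{-2}S(P)\,[\Theta(g)+o(1)].$$

The equation gives $f_j=O(j^{-4})$, so $\mathcal X[f]$ is twice differentiable in time. By (A1), the left side of (5) is

$$\tfrac16d\epsilon^2\,\mathcal X[\beta\chi+F-\Pi F].$$

The first term is that of (9), with $b=dA\epsilon^2\beta/3$, and (10) follows. The rest is $\mathcal R$, which vanishes under (C). Otherwise it is supported in $|\kappa|\ge L$ and is bounded by

$$C\epsilon^{-3}\exp\{-[\pi\Delta/2+\nu(L-\Delta)]/\epsilon\}.$$

Since $\nu<\pi/2$ and $L<\Delta_2$ are arbitrary, the stated bound on $\mathcal R$ follows.

Finally, assume (C). Let $(-1)^{mn}u(\xi)$ be any exact solution with $u=A\int\hat u\,e^{iq\xi}dq$ even. Call it *near* (8) if the spectrum $f_j=\zeta(\kappa)\hat u(jq_c+\kappa)$ lies in the ball of radius $\rho$.

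This spectrum satisfies $Df=\frac16d\epsilon^2\Pi F(f)$. Evaluation at $p_r$ gives $\beta=0$, so $f=\mathcal MF(f)$. By uniqueness it is the solution constructed above, and $b=0$.

### 6. Exponential localization

Assume (C) and $b=0$, and fix $\epsilon$. Integration by parts in $p$ gives $|u(\xi)|\le C/(1+|\xi|)$.

The only real zeros of $\mathcal D$ are the simple zeros $\pm q_r$, where $q_r=q_c+\kappa_r^\epsilon$. So $1/\mathcal D$ is a multiple of $(q^2-q_r^2)^{-1}$ plus a function that is analytic and $O(q^{-2})$ in a strip. Let $N(\xi)$ be the profile of the cubic force. Since $u$ vanishes at infinity,

$$u(\xi)=(\Gamma*N)(\xi)+C_1\int_\xi^\infty\sin[q_r(s-\xi)]\,N(s)\,ds ,$$

where the kernel $\Gamma$ decays exponentially.

Put $U(\xi)=\sup_{s\ge\xi}|u(s)|$. Because $|N(s)|\le CU(s-l)^3$ and $U^{3/2}$ is integrable at $+\infty$, there is a $c_1>0$ such that, for large $\xi$,

$$U(\xi)\le U(0.8\xi)^{3/2}+Ce^{-c_1\xi}.$$

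Choose $\xi_0$ large, with $U(0.8\xi_0)\le2^{-5}$, and put $c_2=5\ln2/\xi_0$. The bound $U\le e^{-c_2\xi}$ holds on $[0.8\xi_0,\xi_0]$. It extends by induction to all larger $\xi$, because $e^{-1.2c_2\xi}\le\frac12e^{-c_2\xi}$ and $Ce^{-c_1\xi}\le\frac12e^{-c_2\xi}$ for $\xi\ge\xi_0$.

Evenness gives the same decay as $\xi\to-\infty$. The equation of motion extends it to $u''$, and hence to $u'$. ∎
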